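\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\gt}{\gamma_{tg}}
\newcommand{\cE}{\mathcal{E}}

\title{Extremal graphs and stability for the 3/4 bound\\ in the total domination game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the total domination game, Dominator and Staller take turns to select vertices of a graph, each of which must totally dominate a new vertex. Dominator wants the game to be short and Staller wants it to be long. Portier and Versteegen proved that on an $n$-vertex graph without isolated vertices or edges, Dominator can finish within $3n/4$ moves. We determine all graphs that attain this bound, solving a problem of Bre\v{s}ar, Henning, Klav\v{z}ar and Rall. Exactly four are connected, and they have $4$, $8$, $12$ and $24$ vertices. We also show that the bound improves to $(3/4-\varepsilon)n$, for an absolute constant $\varepsilon>0$, once five graphs are excluded as components. In particular, it is not asymptotically sharp for connected graphs. We construct connected graphs showing that the constant cannot be lowered below $20/27$.
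\end{abstract}

\section{Introduction}

The total domination game, introduced by Henning, Klav\v{z}ar and Rall \cite{HKR15}, is played by Dominator (D) and Staller (S) on a graph $G$ with $n$ vertices, none of them isolated. The players take turns to play vertices. A vertex counts as \emph{dominated} once one of its neighbors has been played, and every move must dominate a new vertex. The game ends when all vertices are dominated. D tries to minimize the number of moves and S tries to maximize it. The length of the game when D begins and both play optimally is the \emph{game total domination number} $\gt(G)$.

For graphs without isolated vertices or edges, Henning, Klav\v{z}ar and Rall \cite{HKR17} proved that $\gt(G)\le 4n/5$ and conjectured the bound $3n/4$. Bujt\'as \cite{Buj} reached $11n/14$, and special cases of the conjecture were settled in \cite{BHT,HR}, before Portier and Versteegen proved it in full.

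\begin{theorem}[\cite{PV}]\label{thm:PV}
If $G$ has no isolated vertices or edges, then $\gt(G)\le \frac34 n$.
\end{theorem}

Disjoint unions of copies of $P_4$ and $P_8$ attain this bound. Portier and Versteegen left open whether it is asymptotically sharp for connected graphs, and they restated the following problem from the book of Bre\v{s}ar, Henning, Klav\v{z}ar and Rall \cite{book}.

\begin{problem}\label{prob}
Which connected graphs satisfy $\gt(G)=\frac34 n$?
\end{problem}

The largest example recorded in \cite{PV} is a tree on $12$ vertices from \cite{book}. In this paper we answer both questions. To \emph{attach a tooth} to a vertex $v$ is to add two new vertices $p,\ell$ and the edges $vp,p\ell$. Starting from a path on four vertices, attach a tooth to both ends and to none, one or both of the inner vertices. This gives $P_8$ and two trees that we call $T_{10}$ and $T_{12}$. Let $Q_{24}$ be obtained by attaching a tooth to every vertex of $C_8$, and put
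\[
\cE=\{P_4,\ P_8,\ T_{10},\ T_{12},\ Q_{24}\}.
\]

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices without isolated vertices or edges, and let $m$ be the number of vertices in components of $G$ that do not belong to $\cE$. Then
\[
\gt(G)\le \frac34 n-\frac{m}{150000}.
\]
\end{theorem}

The proof does not use Theorem~\ref{thm:PV}. We complement it with two lower bounds.

\begin{theorem}\label{thm:lower}
\textup{(a)} If all components of $G$ belong to $\cE$ and $4$ divides $n$, then $\gt(G)\ge\frac34 n$.

\textup{(b)} For every $k\ge1$ there is a connected graph $G$ on $27k+1$ vertices with $\gt(G)\ge 20k$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:lower}(a) together solve Problem~\ref{prob}, and they cover disconnected graphs as well.

\begin{corollary}
A graph $G$ without isolated vertices or edges satisfies $\gt(G)=\frac34 n$ if and only if all its components belong to $\cE$ and an even number of them are copies of $T_{10}$. The connected graphs with $\gt(G)=\frac34n$ are exactly $P_4$, $P_8$, $T_{12}$ and $Q_{24}$.
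\end{corollary}

The constant $1/150000$ comes from generous estimates, and we do not determine its best value. By Theorem~\ref{thm:lower}(b), that value is at most $3/4-20/27=1/108$.

\section{Preliminaries}

\subsection{Main idea of the proofs}

We prove Theorem~\ref{thm:lower} in Section~3 and Theorem~\ref{thm:main} in Section~4. Every vertex of $G$ has two roles: it can be played, and it has to be dominated. Following Bujt\'as \cite{Buj}, we separate the roles and give each a weight. Our basic weights are $2$ and $1$, which is also the ratio in the final linear combination of \cite{PV}. The total weight is $3n$, and D can ensure that it falls by at least $4$ per move on average. We have to bound from below the \emph{surplus} that he gains over this rate.

If the surplus is small, we show that most of the game takes place in isolated \emph{blocks} of two or four vertices. The other rounds without surplus are controlled by the symmetry between the two roles: after the roles are exchanged, such a round points to a place where D does gain. Finally, the blocks can only assemble into subgraphs of $G$ with at most $24$ vertices, and only the graphs in $\cE$ consist of such a subgraph alone.

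\subsection{Describing the state of the game}

A \emph{position} is a bipartite graph without isolated vertices, whose two classes consist of \emph{selectors} and \emph{targets}. To play a selector is to delete its neighbors and then all selectors that have become isolated. The game ends when nothing is left. Let $\tau(H)$ and $\tau'(H)$ be its length under optimal play from the position $H$ when D or S begins, respectively. The position $H(G)$ has one selector and one target for each vertex of $G$, and the selector $x$ is adjacent to the target $y$ if $xy\in E(G)$. Thus $\gt(G)=\tau(H(G))$.

A selector of degree $1$ is a \emph{single}. A target is \emph{heavy} if it has degree $1$ or is adjacent to a single, and \emph{plain} otherwise. The next lemma is a one-sided form of the edge deletion in \cite[Lemma~4.2]{PV}, which is credited there to Petr. Its proof uses the imagination strategy of \cite{BKR}.

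\begin{lemma}\label{lem:trim}
Suppose that a target $y$ is adjacent to a single $x_0$ and to another selector $x$. Deleting the edge $xy$, and deleting $x$ if it becomes isolated, decreases neither $\tau$ nor $\tau'$.
\end{lemma}

\begin{proof}
D imagines a game on the smaller position, plays optimally there, and ensures that every target remaining in the real game remains in the imagined one. He copies his imagined moves to the real game, making any legal move if the copy is illegal. He copies the moves of S to the imagined game. This can only be illegal if S plays $x$ when $y$ is its only remaining real neighbor, and then he imagines that she played $x_0$. The real game ends no later than the imagined one.
\end{proof}

If a target $y$ of degree at least $2$ is adjacent to a single $x_0$, we \emph{trim} it by choosing a second neighbor to \emph{keep} and deleting the edges from $y$ to all neighbors other than these two. A position is \emph{trimmed} if all heavy targets have degree at most $2$. Repeated trimming leads to such a position.

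Under moves and trimming, a heavy target stays heavy until it is deleted, a plain target retains all its neighbors, and no target has its degree lowered to $1$. A plain target is \emph{lost} when it is deleted or turns heavy.

Give every selector weight $2$. Give a target weight $2$ if it has degree $1$, weight $0$ if it is any other heavy target, and weight $1$ if it is plain. Let $\Phi(H)$ be the total weight. A \emph{step} is a move, possibly followed by trimming, and its \emph{drop} $\Delta$ is the decrease in $\Phi$. If a step deletes $r$ selectors, deletes targets of total weight $w$, and turns $\nu$ plain targets heavy, then
\[
\Delta=2r+w+\nu .
\]

For a selector $x$, let $h(x)$ be its number of heavy neighbors, let $P(x)$ be its set of plain neighbors, and put $\omega(x)=2+2h(x)+|P(x)|$. We say that $x$ \emph{contains} the targets in $P(x)$, and that two selectors \emph{meet} if they contain a common target. Five types of selectors need names.
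\begin{center}
\begin{tabular}{c|ccccc}
 & pair & triple & pendant & fork & double\\ \hline
$(h,|P|)$ & $(0,2)$ & $(0,3)$ & $(1,1)$ & $(1,2)$ & $(2,0)$\\
$\omega$ & $4$ & $5$ & $5$ & $6$ & $6$
\end{tabular}
\end{center}
A selector is a \emph{link} if $|P|\ge2$, and a link is \emph{bare} if $h=0$. A selector is \emph{forced} if it is adjacent to a target of degree $1$, and \emph{hot} if $h\ge1$ and $\omega\ge6$. A position without hot selectors is \emph{cold}.

\begin{lemma}\label{lem:basic}
\textup{(a)} Every step has $\Delta\ge2$, loses at most $\Delta-2$ plain targets, and satisfies $r+2\nu\le2\Delta-3$. If $\nu=0$, then no new hot selector appears.

\textup{(b)} Suppose that the selector $x$ that is played is not a single, and that $r'$ other non-singles are deleted. Then $\Delta\ge\omega(x)+\nu+2r'$ and $r+2\nu\le 2\Delta-7$. If $\Delta=\omega(x)$, then all other bare links remain bare links. In particular, $\Delta>\omega(x)$ if $x$ meets a pair other than itself.

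\textup{(c)} In a trimmed position, a step with $\Delta\le3$ plays a single whose target has exactly one other neighbor $x'$, and $x'$ is not a single. We say that the step \emph{arms} $x'$. Either $x'$ is hot, or $x'$ is an unforced pendant and $\Delta=3$.
\end{lemma}

\begin{proof}
We have $r\ge1$ and $2\Delta-(r+2\nu)=3r+2w$, and $h$ can only increase when a target turns heavy. This gives (a).

In (b), each plain neighbor of $x$ has weight $1$, and each heavy neighbor has weight $2$ or is adjacent to a single that is deleted. This gives the first inequality. It also gives $3r+2w\ge7$, since $x$ has at least two neighbors. A bare link can only stop being one if it is deleted or one of its targets turns heavy, which proves the rest of (b).

In (c), the selector played is a single by (b). If its target has degree $1$ or a second single, then $\Delta\ge4$. So $x'$ exists, and $h(x')\ge1$. If $x'$ is not hot, it is an unforced pendant. It then becomes a single, and its plain neighbor turns heavy.
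\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

For (b), take $k$ copies of $Q_{24}$. For each $i$, add a vertex $e_i$ adjacent to one vertex of the $i$th cycle, and attach a tooth to $e_i$. Join $e_1,\dots,e_k$ to a new vertex $z$. This gives a connected graph $G$ on $27k+1$ vertices. We declare $z,e_1,\dots,e_k$ to be dominated from the start. By the Total Continuation Principle \cite{HKR15}, declaring vertices dominated does not increase the length of the game.

We now treat (a) and (b) together. A \emph{piece} is a component of $G$ in (a), and of $G-z$ in (b). Each piece is bipartite and has no $4$-cycle. We call its color classes \emph{halves}. Every legal move lies in a half, and moves in one half do not affect the options in any other.

Let $B$ consist of all leaves, together with their neighbors in pieces other than $P_4$. No vertex has two neighbors in $B$, so exactly $|B|$ moves dominate a new vertex of $B$. Call the other moves \emph{extra}. A vertex is \emph{loaded} if it has two undominated neighbors and has no undominated neighbor in $B$. Playing it is an extra move. Since there are no $4$-cycles, this move is still legal after any one other move.

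There are three kinds of halves.
\begin{itemize}
\item In a half of $P_4$, playing the leaf first is an extra move. We call such a half \emph{open}.
\item A half of $P_8$, $T_{10}$ or $T_{12}$ contains exactly one inner vertex $v$ of the underlying four-vertex path. If $v$ has no tooth, it is loaded from the start. Otherwise, playing the leaf of its tooth as the first move in this half loads $v$, and we again call the half \emph{open}.
\item Every other half contains four vertices of an $8$-cycle. After at most one move in this half, one of the four still has both its neighbors on the cycle undominated. It is either loaded or can be loaded by playing the leaf of its tooth.
\end{itemize}

There are no open halves in (b). In (a) their number is even, because the number of copies of $T_{10}$ is even. Pair them up, and call each such pair and each remaining half a \emph{region}. A region is \emph{secure} if it contains a loaded vertex or an extra move has been made in it. By the list above, S can secure with one move any region in which at most one move has been made.

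S ensures that after each of her moves, every region is secure or untouched. Suppose that D has just moved in a region that still has no extra move. If it contained a loaded vertex, S plays that vertex. Otherwise it was untouched, and S secures it. After any other move of D, she chooses a region without an extra move and plays a loaded vertex there or secures it. If there is no such region, she plays arbitrarily.

In this way every region receives an extra move, so the game lasts at least $|B|$ plus the number of regions. The pieces $P_4,P_8,T_{10},T_{12},Q_{24}$ contribute $2+1$, $4+2$, $6+\frac32$, $8+1$ and $16+2$ to this sum, which proves (a). Each piece in (b) contributes $18+2$.\qed

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Simplifications}

A \emph{parent} is a non-leaf adjacent to a leaf, and a \emph{core vertex} is a vertex that is neither a leaf nor a parent. The plain targets of $H(G)$ are the core vertices. We will prove the following.

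\begin{proposition}\label{prop}
Suppose that $G$ has no isolated vertices and no two leaves with a common neighbor. If $m$ vertices lie in components that do not belong to $\cE\cup\{K_2\}$, then $\Phi(H(G))-4\gt(G)\ge m/37500$.
\end{proposition}

To deduce Theorem~\ref{thm:main}, delete all but one leaf at each parent of $G$. Say that $d$ leaves are deleted, and call the result $G^*$. Leaves with a common neighbor are dominated together and at most one of them is played, so $\gt(G^*)=\gt(G)$, as in \cite[Lemma~4.1]{PV}. In $H(G^*)$, a component $K_2$ contributes weight $8$. Every other component has equally many leaves and parents, and so contributes three times its order. At most $d$ components are copies of $K_2$, so $\Phi(H(G^*))\le3n-d$. If $m^*$ is the parameter of Proposition~\ref{prop} for $G^*$, then $m\le m^*+25d$. Hence $3n-4\gt(G)\ge d+m^*/37500\ge m/37500$, as required.

From now on, $G$ is as in Proposition~\ref{prop} and $H_0=H(G)$. We consider one play from $H_0$ in which D follows the instructions below and chooses all trimmings, while S always makes an optimal move in the current position. By Lemma~\ref{lem:trim}, its length $t$ is at least $\gt(G)$. It therefore suffices to show that $m\le37500s$, where
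\[
s=\Phi(H_0)-4t.
\]

The play has three phases. The \emph{surplus} $s_i$ of Phase $i$ is the decrease in $\Phi$ during that phase minus four times its number of moves, so $s=s_1+s_2+s_3$. The first two phases consist of \emph{rounds}, each being a step of D followed by a step of S. The surplus of a round is the sum of the two drops minus $8$, and the round is \emph{profitable} if this is positive. If the move of D ends the game, we complete the round with an empty step whose drop we define to be $4$. This does not change the total surplus.

\subsection{Phase 1}

As long as there is a selector with $\omega\ge7$ on his turn, D plays one, and no trimming takes place. When there is none, he trims the position completely and the phase ends. All rounds of this phase are profitable by Lemma~\ref{lem:basic}, so their number $t_1$ satisfies $t_1\le s_1$.

\subsection{Phase 2}

In this phase every step ends with a complete trimming. The first instruction for D is the following.

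\medskip\noindent\textbf{Rule 1.} If some step has drop at least $7$, or has drop $6$ and leaves a cold position, take it.
\medskip

Such a round is profitable by Lemma~\ref{lem:basic}. Before giving the other rules, we describe the cold positions to which Rule~1 does not apply. A \emph{short cycle} is a component of the position that is a cycle of length $6$ or $8$. All its selectors are pairs.

\begin{lemma}\label{lem:cold}
Suppose that a trimmed position is cold and that Rule~1 does not apply. Then every link is a pair or a triple, and any two pairs that meet lie in a short cycle.
\end{lemma}

\begin{proof}
All links are bare. Playing a link with at least four targets gives $\Delta\ge7$, or $\Delta=6$ and $\nu=0$, and in both cases Rule~1 applies.

View the pairs as the edges of a multigraph on the plain targets, and let $C$ be a component with at least two edges. Suppose that a pendant or triple $x$ contains a vertex of $C$, and play $x$. Since $\Delta\le6$, no pair is deleted and exactly one target $y$ turns heavy. Thus all pairs that meet $x$ contain $y$. As $C$ is connected and has at least two edges, $y$ lies in at least two pairs. One has become a single, and we keep another when trimming $y$. The result is cold unless $\Delta\ge7$, so Rule~1 applies, a contradiction.

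Hence the vertices of $C$ are adjacent only to pairs, and $C$ has minimum degree at least $2$. Play an edge $uv$ of $C$, and let $j$ be the number of other vertices of $C$ adjacent to $u$ or $v$. If $uv$ has a parallel edge, then $\Delta\ge6+j$, and the result is cold if $j=0$. So $C$ is simple. Since $\Delta\ge4+j$, we have $j\in\{1,2\}$.

If $j=1$ for every edge, then $C$ is a triangle. Suppose that $j=2$, and call the two vertices $y$ and $y'$. Every trimming must give $\Delta=6$ and leave a hot selector, which can only be an edge $yy'$. If $y$ or $y'$ had degree at least $3$, we could trim it without keeping $yy'$. So both have degree $2$, and $C$ is a $4$-cycle.
\end{proof}

A link is \emph{lone} if it is unforced, contains exactly two targets and meets no other link. A \emph{block} is either the set $P(x)$ of a lone link $x$, or a set $U$ of four plain targets such that the links containing a target of $U$ are unforced forks which form a $C_4$ or a $K_4$ on $U$. A plain target is \emph{loose} if it has exactly two neighbors, an unforced pendant and a bare link. A round or phase \emph{destroys} a selector that is a bare link at its start but not at its end.

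\begin{claim}\label{claim:phase2}
D can play so that he follows Rule~1 whenever it applies, his steps have drop at least $5$, and he never plays in a short cycle. Every round has nonnegative surplus, and every round with surplus $0$ is of one of the following kinds.
\begin{itemize}
\item An \emph{idle round} loses no plain target and destroys nothing.
\item A \emph{fork round} loses two plain targets and destroys nothing. Either these targets lie in a block at the start of the round, or S turns a fork into a pair that meets another link. In the latter case we speak of an \emph{$\alpha$-round}.
\item A \emph{pair round} destroys only a pair $p$ that meets no other pair, and the plain targets lost are those of $p$. Either $p$ is lone, or the round is a \emph{$\beta$-round}. This means that $P(p)=\{y,y'\}$, the target $y$ is loose, D plays the pendant at $y$, and $y'$ lies in a triple that is a pair at the end of the round.
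\item A \emph{$\gamma$-round} destroys only a triple, and the plain targets lost are two loose targets of this triple.
\item A \emph{preparatory round} either is followed by a profitable round, or creates a new short cycle and destroys no pair that meets another pair.
\end{itemize}
At the end of the phase, every selector is a single or lies in a short cycle.
\end{claim}

\begin{proof}
D uses the first applicable one of Rules 1--6. In discussing Rules 2--6 we may thus assume that all his possible steps have drop at most $6$. In particular, every hot selector is a double or a fork. Under Rules 2, 3, 4 and 6 his drop will be $6$. The surplus is then nonnegative, and it is $0$ only if S arms a hot selector with drop $2$.

\medskip\noindent\textbf{Rule 2.} Play a double.

\smallskip
If the surplus is $0$, the round is idle.

\medskip\noindent\textbf{Rule 3.} Play a fork. Choose a lone fork if possible, and otherwise, if possible, one after which no fork is lone.

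\smallskip
Suppose that the surplus is $0$. By Lemma~\ref{lem:basic}, two plain targets are lost and nothing is destroyed. If D played a lone fork, its targets form a block. If he left no lone fork, then S armed an unforced fork that meets another link, and we have an $\alpha$-round.

In the remaining case no fork is lone, but playing any fork $x$ makes some fork $x'$ lone. Bare links survive this step. Hence every other link that meets $x'$ is a fork joining $P(x')$ to $P(x)$, and there is at least one. In the same way, playing $x'$ makes a fork $x''$ lone, and $x''$ is joined to $x'$ by a fork. So $P(x'')$ intersects $P(x)$. Since $x$ is still a link after $x'$ is played, $x''=x$. Therefore $x$ is unforced, and all links other than $x,x'$ that contain a target of $U=P(x)\cup P(x')$ are forks joining $P(x)$ to $P(x')$. This applies to every fork on $U$. These forks thus form a connected simple graph on four vertices in which the complement of every edge is an edge. Such a graph is $C_4$ or $K_4$, so $U$ is a block.

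\medskip
If Rules 1--3 do not apply, the position is cold and we may use Lemma~\ref{lem:cold}.

\medskip\noindent\textbf{Rule 4.} Play a pendant whose plain neighbor $y$ lies in a pair $p$, provided that $p$ is lone or $y$ is loose.

\smallskip
Let $P(p)=\{y,y'\}$. The pair $p$ is not in a short cycle, so it meets no other pair, and it is the only link containing $y$. The step turns $y'$ heavy and has drop $6$. Afterwards, only the selector kept at $y'$ can be hot. If the surplus is $0$, then S arms it, and every triple that contained $y'$ ends the round as a pair. So this is a pair round.

\medskip\noindent\textbf{Rule 5.} Play a pendant or triple with drop $5$. If there is a loose target, choose the pendant at a loose target.

\smallskip
Since Rule~4 does not apply, the link at a loose target is a triple, and so the pendant there does give drop $5$. The position stays cold and has no new pendants. Hence the surplus is nonnegative. Suppose that it is $0$. Then S arms an unforced pendant, whose plain neighbor $b$ is the only target that turns heavy.

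If $b$ lies in another pendant or in a triple, D keeps such a selector when trimming $b$. It becomes the only hot selector. Playing it gives drop at least $7$, or drop $6$ and a cold position, so the next round is profitable.

Otherwise all other neighbors of $b$ are pairs. There is only one, say $p$, because a pair that is not kept would turn a second target heavy. So $b$ was already loose before the step of D, and $p$ was a triple at that time. Thus D played the pendant at a loose target, and this target lay in $p$. We have a $\gamma$-round.

\medskip\noindent\textbf{Rule 6.} Play a triple $x$.

\smallskip
Now every pendant and every triple gives drop $6$. In particular, every pendant meets a pair. Playing $x$ deletes no other link and turns exactly one target $y$ heavy. So there is a link $x'$ with $P(x')\setminus P(x)=\{y\}$. Put $Y=P(x)\cup\{y\}$.

Every link other than $x,x'$ contains at least two targets outside $Y$. For links that do not contain $y$, this follows from the previous paragraph. If it failed for a link containing $y$, we could keep that link at $y$ and obtain a cold position, contrary to the failure of Rule~1. Thus a link other than $x,x'$ that contains a target of $Y$ is a triple and contains only one.

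Choose $a\in P(x)\setminus P(x')$. It lies in no pair, and hence in no pendant. So it lies in a second triple $x_1$, where $P(x_1)=\{a,u,v\}$ and $u,v\notin Y$. As for $x$, there is a link $x_1'$ with exactly one target outside $P(x_1)$. It is neither $x$ nor $x'$, so it has two targets outside $Y$, and one of them is $u$ or $v$.

Suppose that the surplus is $0$, so that S arms the selector kept at $y$. At the end of the round the position is cold, and all links other than $x,x'$ are bare links that have lost only their targets in $Y$. Now $x_1$ is a pair, and $x_1'$ is either a triple containing both $u$ and $v$ or a pair that meets $x_1$. In the first case, playing $x_1'$ gives drop at least $7$. In the second, Lemma~\ref{lem:cold} shows that Rule~1 applies or $x_1$ lies in a new short cycle. Finally, if $x'$ was a pair, it met the triple $x$ and hence no other pair. So the round is preparatory.

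\medskip
None of the rules plays in a short cycle. For Rule~1, this is because a move in a $6$-cycle has drop $5$, while a move in an $8$-cycle has drop $6$ and leaves a double.

The phase ends when no rule applies. Then the position is cold and has no triples. A pendant would meet a pair because Rule~5 fails, and this pair would be lone, so that Rule~4 would apply. Hence all selectors are singles or pairs. Every plain target lies in at least two pairs, and Lemma~\ref{lem:cold} completes the proof.
\end{proof}

\subsection{Phase 3}

This phase lasts until the game is over. Let $c$ be the number of short cycles at its start.

\begin{claim}\label{claim:phase3}
D can ensure that $s_3\ge\max\{0,c-1\}$, and that $s_3\ge c$ if there is no $8$-cycle.
\end{claim}

\begin{proof}
A component that is not a short cycle is a target with one or two singles. It has weight $4$ and takes one move. A $6$-cycle has weight $9$ and takes two moves. An $8$-cycle has weight $12$ and takes two or three moves, and whoever makes the second move in it can finish it.

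Whenever S opens an $8$-cycle, D finishes it. He opens one himself only if nothing but intact $8$-cycles remains. If such a cycle takes three moves, then D makes the third, and S has to open all remaining ones. So at most one $8$-cycle takes three moves, and the claim follows.
\end{proof}

\subsection{Counting the rounds without surplus}

The \emph{stages} of the play are Phase~1, the rounds of Phase~2, and Phase~3. A stage is \emph{major} unless it is an idle round, a fork round, a pair round or a $\gamma$-round. Let $Z_0$ be the set of plain targets lost in major stages, $W$ the set of selectors destroyed in major stages, and $A_0$ the set of parents dominated in Phase~1. So far, the strategy has not used the symmetry of $H_0$. It enters through the following observation.

\begin{lemma}\label{lem:sym}
Suppose that at some time a plain target $y$ is adjacent to distinct unforced selectors $x,x'$. Then in $H_0$ the selector $y$ is a link containing the targets $x$ and $x'$. If the target $y$ has degree $2$, this link is a pair.
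\end{lemma}

\begin{proof}
The vertices $x,x'$ are not leaves because $y$ is plain, and they are not parents because they are unforced. So they are core vertices. A plain target has the same degree as in $G$.
\end{proof}

\begin{lemma}\label{lem:major}
We have $|Z_0|\le17s$ and $|W|+|A_0|\le26s$.
\end{lemma}

\begin{proof}
Let $M$ be $t_1+c$ plus the number of profitable or preparatory rounds in Phase~2. We first show that $M\le4s$. A short cycle created in Phase~2 either survives until Phase~3 or is opened by S. In the latter case both drops of that round are at least $5$, so its surplus is at least $2$. Charge each profitable round for itself, for the preceding round if that is preparatory, and for the round that created the short cycle opened in it, if any. The charge is at most twice its surplus, and at most $c$ preparatory rounds remain. Hence $M\le s_1+2s_2+2c\le2s+2$, which suffices if $s\ge1$.

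If $s=0$, we have to show that $c=0$. Otherwise Phase~3 starts with exactly one short cycle, of length $8$. Let its targets be $y_1,\dots,y_4$ and its selectors $x_1,\dots,x_4$. By Lemma~\ref{lem:sym}, the selectors $y_1,\dots,y_4$ are pairs in $H_0$, each of which meets two of the others. Phase~1 destroys nothing since $s_1=0$, and no round is profitable. By Claim~\ref{claim:phase2}, no round can then be the first to destroy one of these pairs. So they survive until Phase~3, and $\{y_1,\dots,y_4\}=\{x_1,\dots,x_4\}$ as sets of vertices. These vertices form a component $C_4$ of $G$. Two of the $y_i$ then have the same neighborhood, which is impossible in an $8$-cycle. Thus $M\le4s$ in all cases.

By Lemma~\ref{lem:basic}, a round with surplus $\sigma$ loses at most $4+\sigma$ plain targets, and the sum of $r+2\nu$ over its steps is at most $6+2\sigma$. For the trimming at the end of Phase~1, the corresponding bounds are its drop and twice its drop. A selector destroyed in Phase~1 or in a round of Phase~2 is either deleted, or ends that stage adjacent to a target that has turned heavy during it. Such a target has degree $2$ after trimming. Also, the selector of the leaf at each vertex of $A_0$ is deleted in Phase~1, and it is never a link. Phase~3 contributes at most $4c$ elements to each of $Z_0$ and $W$. Altogether, $|Z_0|\le4M+s$ and $|W|+|A_0|\le6M+2s$.
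\end{proof}

Let $n_\alpha$, $n_\beta$ and $n_\gamma$ be the numbers of $\alpha$-, $\beta$- and $\gamma$-rounds.

\begin{lemma}\label{lem:irregular}
We have $n_\alpha+n_\beta+n_\gamma\le8|W|+2|Z_0|+s$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of the $n_\gamma$ triples destroyed in $\gamma$-rounds. A pair remains a pair until it is destroyed, and is never a link afterwards. Claim~\ref{claim:phase2} has two consequences.
\begin{enumerate}
\item[(i)] A pair that is not in $W$ is destroyed in a pair round. Of two pairs that meet, at least one is in $W$.
\item[(ii)] A selector that still has a plain neighbor at the end of a stage that destroys it lies in $W\cup\Gamma$.
\end{enumerate}

Consider a $\gamma$-round, with loose targets $a,b$ in a triple $p$. By Lemma~\ref{lem:sym}, the selectors $a,b$ are pairs in $H_0$ that contain the target $p$. By (i), one of them is in $W$. Since each target is lost only once, $n_\gamma\le|W|$.

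Next consider a $\beta$-round. Let $y$ be its loose target, $x$ the pendant at $y$, $p$ the pair with targets $y,y'$, and $p'$ a triple at $y'$ that becomes a pair. We claim that one of the following holds:
\[
\text{(1) } y\in W\text{ or }y'\in W,\qquad \text{(2) } x\in W,\qquad \text{(3) } y'\in\Gamma,\qquad \text{(4) } p'\in Z_0 .
\]
By Lemma~\ref{lem:sym}, in $H_0$ the selector $y$ is a pair with targets $x,p$, and the selector $y'$ is a link containing $p,p'$. Assume that $y\notin W$, so that $y$ is destroyed in a pair round $\rho$. If the target $x$ is loose at the start of $\rho$, then the selector $x$ is a pair in $H_0$. It is a pendant in our $\beta$-round, so (ii) gives (2).

Otherwise, at the start of $\rho$ the pair $y$ is lone or the target $p$ is loose. In both cases $p$ is still plain and $y'$ is no longer a link. If $y'$ was a bare link at the start of some stage, then (ii) gives (1) or (3). If not, consider any round of Phase~2 that starts while $y'$ is a link. Then $\omega(y')\ge6$ and $y'$ meets the pair $y$, so Rule~1 applies. All stages up to the one in which $y'$ stops being a link are therefore major. The target $p'$ is lost by then, which gives (4).

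Each target is lost once, so there are at most $|W|$ rounds that are $\gamma$-rounds or $\beta$-rounds satisfying (1). Distinct $\beta$-rounds have distinct $x$, distinct $y'$ and distinct $p'$. Hence
\begin{equation}\label{eq:bg}
n_\beta+n_\gamma\le 2|W|+n_\gamma+|Z_0|\le3|W|+|Z_0|.
\end{equation}

Finally, each $\alpha$-round creates a pair $e$ that meets another link, and distinct rounds create distinct pairs. At most $|W|+n_\beta$ of these pairs lie in $W$ or are destroyed in $\beta$-rounds. Each of the others eventually becomes lone. Consider the last stage at whose start such a pair $e$ meets another link $\ell$. In this stage $\ell$ stops being a link and retains one plain neighbor, at which $e$ is then the only link. So $\ell$ determines $e$. If $\ell$ was bare at the end of the $\alpha$-round, then $\ell\in W\cup\Gamma$ by (ii). If not, then at that time $\omega(\ell)\ge6$ and $\ell$ met the pair $e$, so the next round was profitable. Thus
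\[
n_\alpha\le(|W|+n_\beta)+(|W|+n_\gamma)+s,
\]
and the lemma follows from \eqref{eq:bg}.
\end{proof}

\subsection{Bounding the number of moves}

Let $R\subseteq V(G)$ be the union of all blocks present at the start of a round of Phase~2. Let $A$ be the set of parents outside $A_0$, and let $Z$ be the set of non-leaves outside $A\cup R$. A core vertex outside $R$ is lost in a major stage or in an $\alpha$-, $\beta$- or $\gamma$-round. Lemmas~\ref{lem:major} and~\ref{lem:irregular} therefore give
\begin{equation}\label{eq:Z}
|Z|\le|A_0|+|Z_0|+2(n_\alpha+n_\beta+n_\gamma)\le16(|W|+|A_0|)+5|Z_0|+2s\le503s .
\end{equation}

It remains to describe $G[A\cup R]$. Let $U$ be a block, and let $U'$ be a block at the same or a later time. At the time of $U$, the targets of $U'$ are plain and connected by links, and no link leaves $U$. So if $U$ and $U'$ intersect, or if some vertex of $G$ has a neighbor in each, then $U'\subseteq U$. It follows that the maximal blocks partition $R$, and that the following holds.
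\begin{enumerate}
\item[(R1)] Every vertex has at most two neighbors in $R$. If it has two, they lie in one maximal block and the vertex is a link of this block. In particular, it is a core vertex.
\end{enumerate}
Just before the trimming in Phase~1, every selector has $\omega\le6$, the targets in $A$ are heavy, and those in $R$ are plain. A parent with a neighbor in $A\cup R$ has not been played at that time, so its leaf is a further heavy neighbor. This gives the following.
\begin{enumerate}
\item[(R2)] Every vertex $v$ satisfies $2|N(v)\cap A|+|N(v)\cap R|\le4$. If $v$ is a parent, the left side is at most $2$.
\end{enumerate}
By (R1) and (R2), every vertex has at most three neighbors in $A\cup R$, and a parent has at most one.

A \emph{cluster} is a component of $G[A\cup R]$ together with the leaves adjacent to it.

\begin{lemma}\label{lem:cluster}
Every cluster has at most $24$ vertices. A cluster that is a component of $G$ belongs to $\cE$.
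\end{lemma}

\begin{proof}
A cluster that avoids $R$ consists of one or two parents and their leaves. If it is a component of $G$, it is $P_4$.

In any other cluster, the vertices of $R$ induce a path or cycle $K$, and the parents and leaves form teeth attached to $K$. Two vertices of $K$ with a common neighbor lie in the same maximal block. Blocks have at most four elements, so $|V(K)|\le8$. By (R2), each vertex of $K$ has at most one tooth, unless $K$ is one vertex with two teeth. This proves the first statement.

Suppose that this cluster is a component of $G$. By (R1), the links of the maximal blocks in $K$ are exactly the vertices of degree $2$ in $K$. So every vertex of $K$ has a neighbor of degree $2$ in $K$, and it has exactly one if and only if its maximal block has two elements.

If $K$ is a path $v_1v_2\ldots$, then $v_2$ has degree $2$ and the maximal block of $v_1$ is $\{v_1,v_3\}$. The vertex $v_2$ needs a neighbor of degree $2$, which must be $v_3$. Since $v_3$ has only one such neighbor, $v_4$ is an end of $K$. Both ends are core vertices and so have teeth. The component is thus $P_8$, $T_{10}$ or $T_{12}$.

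If $K$ is a cycle, then the links of each maximal block form a $C_4$, and this forces $K=C_8$. Each vertex of $K$ was a fork at some time, so it has a neighbor besides its two neighbors in $K$. It therefore has a tooth, and the component is $Q_{24}$.
\end{proof}

A component of $G$ other than $K_2$ that avoids $Z$ is a cluster, so it belongs to $\cE$. A component that intersects $Z$ consists of vertices of $Z$, their leaves, and clusters adjacent to $Z$. Each vertex of $Z$ has at most one leaf and is adjacent to at most three clusters. By Lemma~\ref{lem:cluster} and \eqref{eq:Z},
\[
m\le(2+3\cdot24)|Z|\le74\cdot503\,s\le37500s .
\]
This proves Proposition~\ref{prop} and Theorem~\ref{thm:main}.\qed

\section{Concluding remarks and open problems}

Let $\gt'(G)$ be the length of the game when S begins. Henning, Klav\v{z}ar and Rall \cite{HKR17} also conjectured that $\gt'(G)\le(3n+1)/4$ for graphs without isolated vertices or edges (see \cite[Section~3]{Buj}). The tree $T_{10}$ violates this bound, and our argument gives the sharp one.

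\begin{proposition}
If $G$ has no isolated vertices or edges, then $\gt'(G)\le(3n+2)/4$. Equality holds for $T_{10}$.
\end{proposition}

\begin{proof}
The three phases have nonnegative surplus from any starting position $H$, so $4\tau(H)\le\Phi(H)$. As in Section~4.1, we may start from a position of weight at most $3n$. The first move of S has drop at least $2$, so $4\gt'(G)\le4+3n-2$. On $T_{10}$, S begins by loading the inner vertex that has a tooth. Both halves are then secure, and the strategy of Section~3 gives $6+2$ moves.
\end{proof}

The main question that remains is the best constant for large connected graphs. Let $c^*$ be the limit superior, as $n\to\infty$, of the maximum of $\gt(G)/n$ over connected graphs on $n$ vertices. We have shown that
\[
\frac{20}{27}\le c^*\le\frac34-\frac1{150000}.
\]
We expect the lower bound to be the truth, but we have not been able to prove this.

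\begin{conjecture}
Every connected graph $G$ on $n\ge2$ vertices satisfies $\gt(G)\le\frac{20}{27}n+O(1)$.
\end{conjecture}

Our results do not address the question from \cite{PV} of the best constant for graphs of minimum degree at least $2$. It is shown there to lie between $2/3$ and $5/7$.

\begin{thebibliography}{9}

\bibitem{book}
B.~Bre\v{s}ar, M.~A. Henning, S.~Klav\v{z}ar and D.~F. Rall,
\emph{Domination Games Played on Graphs}, SpringerBriefs in Mathematics, Springer, 2021.

\bibitem{BKR}
B.~Bre\v{s}ar, S.~Klav\v{z}ar and D.~F. Rall,
Domination game and an imagination strategy,
\emph{SIAM J. Discrete Math.} 24 (2010), 979--991.

\bibitem{Buj}
Cs.~Bujt\'as,
On the game total domination number,
\emph{Graphs Combin.} 34 (2018), 415--425; arXiv:1706.01157.

\bibitem{BHT}
Cs.~Bujt\'as, M.~A. Henning and Zs.~Tuza,
Transversal game on hypergraphs and the $\frac34$-conjecture on the total domination game,
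\emph{SIAM J. Discrete Math.} 30 (2016), 1830--1847.

\bibitem{HKR15}
M.~A. Henning, S.~Klav\v{z}ar and D.~F. Rall,
Total version of the domination game,
\emph{Graphs Combin.} 31 (2015), 1453--1462.

\bibitem{HKR17}
M.~A. Henning, S.~Klav\v{z}ar and D.~F. Rall,
The 4/5 upper bound on the game total domination number,
\emph{Combinatorica} 37 (2017), 223--251.

\bibitem{HR}
M.~A. Henning and D.~F. Rall,
Progress towards the total domination game $\frac34$-conjecture,
\emph{Discrete Math.} 339 (2016), 2620--2627.

\bibitem{PV}
J.~Portier and L.~Versteegen,
A proof of the 3/4-conjecture for the total domination game,
\emph{SIAM J. Discrete Math.} 39 (2025), 1--18. Lemma numbers refer to arXiv:2211.16432.

\end{thebibliography}

\end{document}
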